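\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Kb}{\overline{K}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\hh}{\hat{h}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Lower bounds for canonical heights over abelian extensions of global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
David and Pacheco showed that the canonical height of a Drinfeld module is bounded away from zero on the non-torsion points over the maximal abelian extension of a global function field.
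We prove such a bound for every rational map of the projective line, every abelian variety and every additive polynomial map with invertible leading coefficient, allowing points of bounded degree over the maximal abelian extension.
\end{abstract}

\section{Introduction}

Let $p$ be a prime number and $K$ the function field of a curve over a finite field of characteristic $p$.
Let $\Kb$ be an algebraic closure of $K$ and $\Kab\subset\Kb$ the maximal abelian extension of $K$.
A \emph{dynamical system} over $K$ consists of a geometrically integral projective variety $X$, a morphism $f\colon X\to X$ and an ample line bundle $L$ with $f^*L\simeq L^{\otimes d}$ for some $d\ge2$.
Its canonical height $\hh(x)=\lim_j d^{-j}h_L(f^j(x))$ is non-negative and vanishes exactly at the preperiodic points (\cite{CS}).
The \emph{abelian Lehmer problem} asks whether $\hh$ has a positive lower bound on the non-preperiodic points of $X(\Kab)$, that is, whether $\Kab$ has the Bogomolov property for $\hh$.

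Over number fields, this was proved for the Weil height by Amoroso, Dvornicich and Zannier (\cite{AD}, \cite{AZ}) and for abelian varieties by Baker and Silverman (\cite{BS}).
In characteristic $p$, David and Pacheco solved the problem for Drinfeld modules over finite extensions of $\FF_q(T)$ (\cite{DP}), and Bauch\`ere obtained further bounds in the case of complex multiplication (\cite{Ba}).
All these results use a group law.
Without one, Looper treated polynomials having a finite superattracting periodic point and a place of bad reduction (\cite{Lo}).
Our main theorem solves the problem over $K$ for all rational maps and all abelian varieties.

\begin{theorem}
\label{Main}
Suppose that we are in one of the following cases.
\begin{enumerate}
\item[(a)] $X=\PP^1$ and $f\in K(z)$ has degree at least $2$.
\item[(b)] $X$ is an abelian variety over $K$ and $\hh$ is the N\'eron--Tate height of a symmetric ample line bundle.
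\item[(c)] $X=\mathbb{A}^n$ and $f(z)=M_0z+M_1z^{(p)}+\dots+M_\ell z^{(p^\ell)}$, where $\ell\ge1$, the $M_i$ are $n\times n$ matrices over $K$, and $M_\ell$ is invertible.
\end{enumerate}
Then for every $D\ge1$ there exists $c>0$ such that $\hh(x)\ge c$ for every non-preperiodic $x\in X(\Kb)$ with $[\Kab(x):\Kab]\le D$.
\end{theorem}

\noindent
In (a) the map may be wildly ramified, inseparable or isotrivial.
In (b) we take $f=[2]$.
In (c), $z^{(p^i)}$ is the vector of $p^i$-th powers of the coordinates of $z$, and $\hh$ comes from the extension of $f$ to $\PP^n$.
This is the height of Denis (\cite{De}), and the case $n=D=1$ contains the theorem of David and Pacheco.

For an arbitrary dynamical system we prove the same bound under a ramification hypothesis at a single place.
All but finitely many places are good in the sense of Definition \ref{good}.

\begin{theorem}
\label{Main2}
Let $(X,f,L)$ be a dynamical system over $K$, $v$ a good place and $B,D\ge1$.
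There exists $c>0$ such that $\hh(x)\ge c$ for every non-preperiodic $x\in X(\Kb)$ such that $[\Kab(x):\Kab]\le D$ and $v$ has ramification index at most $B$ in $K(x)\cap\Kab$.

In particular, every abelian extension of $K$ which is tamely ramified at $v$ has the Bogomolov property for $\hh$.
\end{theorem}

The proof of Theorem \ref{Main2} compares a Frobenius element of the Galois group, which preserves heights, with the Frobenius morphism, which multiplies degrees.
The two agree modulo $v$, and equidistribution turns this congruence into a relation between heights.
If the ramification is unbounded, we obtain instead a large $p$-group acting on a periodic subvariety.
On $\PP^1$ this forces a group law, so that (a) follows from (b) and (c).
This last step needs arbitrary $D$ in (b) and (c), even for $D=1$ in (a).

The division into a Frobenius case and a ramified case goes back to \cite{AD} and \cite{AZ}.
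The characteristic polynomial of Frobenius, which we use in (c), also appears in \cite{BS}, and removing torsion by a Galois operator is a device found in \cite{Ha}.
According to \cite{FIP}, equidistribution and semiconjugacies of rational maps also underlie the recent proofs of the Andrews--Petsche conjecture over number fields by Ferraguti--Pagano and by Ji--Song--Xie.

Our constants are not explicit, and we do not know whether the ramification hypothesis in Theorem \ref{Main2} can always be removed (Question \ref{Que}).
In the last section we show by examples that the hypotheses on the fields in Theorem \ref{Main} are needed.

\section{Preliminaries}

We put $G_K=\mathrm{Aut}(\Kb/K)$ and $H=\mathrm{Aut}(\Kb/\Kab)$, and give $G_K$ its Haar probability measure.
For a variety $X$ over $K$, let $X_D$ be the set of $x\in X(\Kb)$ with $[\Kab(x):\Kab]\le D$.
For $x\in X_D$ put $K_x=K(x)\cap\Kab$.
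By Galois theory, every conjugate of $x$ has degree at most $D$ over $K_x$.
The conjugates of $x$ fall into $H$-orbits of at most $D$ elements each, and $\mathrm{Gal}(K_x/K)$ permutes these orbits simply transitively.

For a place $v$ of $K$, let $\cO_v\subset K$ be its valuation ring, $k_v$ its residue field and $q=\#k_v$.
We fix an extension $w$ of $v$ to $\Kb$ with $w(K^\times)=\mathbb{Z}$, and write $\cO_w$ for its valuation ring.
We denote by $e_v(x)$ the ramification index of $v$ in $K_x$.
We denote by $I^m\subset G_K$ the ramification groups at $w$ in the upper numbering.

\begin{definition}
\label{good}
A place $v$ is \emph{good} for $(X,f,L)$ if $X$ has a flat projective model $\cX$ over $\cO_v$ such that $f$ extends to $\cX$ and $L$ extends to an ample $\cL$ with $f^*\cL\simeq\cL^{\otimes d}$.
\end{definition}

Fix a good place $v$ and such a model.
Then $f$ is finite on $\cX$ and $X(\Kb)=\cX(\cO_w)$.
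Reductions of points and of subvarieties of $X_{\Kb}$ are taken at $w$.
The reduction of an irreducible subvariety $W$ is pure of dimension $\dim W$.
A power $X^s$ is a dynamical system for the diagonal action of $f$, the place $v$ is good for it, and its canonical height is the sum of the heights of the coordinates.

Let $\delta>0$ and $\mathfrak{a}_\delta=\{a\in\cO_w\mid w(a)\ge\delta\}$.
Two points of $X(\Kb)$ are \emph{congruent mod $\delta$} if they have the same image in $\cX(\cO_w/\mathfrak{a}_\delta)$.
Let $C$ be a closed subscheme of $\cX$ supported in the special fiber.
A point is \emph{$\delta$-close to $C$} if its image lies in $C(\cO_w/\mathfrak{a}_\delta)$.
We put
\[
\mu(x;C,\delta)=\text{the measure of }\{g\in G_K\mid gx\text{ is $\delta$-close to }C\}.
\]
A sequence $(x_j)$ in $X(\Kb)$ is \emph{small} if $\hh(x_j)\to0$.
It is \emph{generic} if each proper closed subset contains $x_j$ for only finitely many $j$.
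On a curve, a small sequence of non-preperiodic points is generic.

\begin{theorem}[\cite{Fa}, \cite{Gu}; see \cite{CL} for the measure]
\label{Equi}
The Galois orbits of a small generic sequence are equidistributed in the Berkovich space $X_v^{\mathrm{an}}$ with respect to the canonical probability measure of $(X,f,L)$.
At a good place this measure has finite support, and the reductions of the points of its support are exactly the generic points of the special fiber of $\cX$.
\end{theorem}

\begin{lemma}
\label{lemEq}
Let $(x_j)$ be a small generic sequence.

\noindent
$(1)$ If $\limsup\mu(x_j;C,\delta)>0$, then the support of $C$ contains an irreducible component of the special fiber.

\noindent
$(2)$ If $\mu(x_j;C,\delta)=1$ for all $j$, then the support of $C$ is the whole special fiber.
\end{lemma}

\begin{proof}
Being $\delta$-close to $C$ defines a closed subset of $X_v^{\mathrm{an}}$, all of whose points reduce into $C$.
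By Theorem \ref{Equi}, its canonical measure is at least $\limsup\mu(x_j;C,\delta)$.
Both assertions now follow from the description of that measure.
\end{proof}

\begin{proposition}
\label{Per}
Let $\delta,\eta>0$, and suppose that $f$ maps the subscheme $C$ into itself.
There exist $\varepsilon>0$, $k\ge0$ and finitely many irreducible periodic subvarieties $W\subset X_{\Kb}$ with the following properties.

\noindent
$(1)$ If $\hh(x)<\varepsilon$ and $\mu(x;C,\delta)\ge\eta$, then $f^k(x)$ lies on one of the $W$.

\noindent
$(2)$ Each $W$ has a conjugate whose reduction has an irreducible component contained in $C$.
In particular $\dim W\le\dim C$.

\noindent
$(3)$ If $\eta=1$, then the reduction of each $W$ is contained in $C$ as a set.
\end{proposition}

\begin{proof}
Let $S_\varepsilon$ be the set of $x$ satisfying the hypothesis of (1).
By the noetherian property, its Zariski closure $Z_0\subset X_{\Kb}$ is the same for all sufficiently small $\varepsilon$.
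We have $f(S_{\varepsilon/d})\subset S_\varepsilon$, and so $f(Z_0)\subset Z_0$.
Choose $k$ such that $Z=f^k(Z_0)$ satisfies $f(Z)=Z$.
Then $f$ permutes the irreducible components $W$ of $Z$, and (1) holds.

Each $W$ is a component of $Z_0$.
Indeed, let $W'\supset W$ be a component of $Z_0$ and $N\ge k$ a period of $W$.
Then $W\subset f^N(W')\subset Z$, so that $f^N(W')=W$ and $\dim W'=\dim W$.
Hence $S_\varepsilon\cap W$ is dense in $W$ for every $\varepsilon$.
As $\Kb$ is countable, $W$ has a small generic sequence $(x_j)$ with $\mu(x_j;C,\delta)\ge\eta$.

Let $K'/K$ be a finite normal extension over which $W$ is defined.
Every conjugate $gW$ is a dynamical system over $K'$ for $f^N$, and its closure in the base change of $\cX$ is a model as in Definition \ref{good}.
The number $\mu(x_j;C,\delta)$ is the average, over the cosets $G_{K'}g$, of the corresponding numbers for $gx_j$ over $K'$.
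Thus (2) and (3) follow from Lemma \ref{lemEq}.
\end{proof}

\section{Proof of Theorem \ref{Main2}}

Let $x\in X_D$ be non-preperiodic with $e_v(x)\le B$, and let $\{x_1,\dots,x_s\}$ be its $H$-orbit.
Since $s\le D$, we may regard $s$ as fixed.
Choose $\sigma$ in the decomposition group of $w$ which induces the $q$-th power map on the residue field, and put
\[
z=(x_1,\dots,x_s,\sigma x_1,\dots,\sigma x_s)\in X^{2s}(\Kb).
\]
Let $F$ be the $q$-th power Frobenius morphism of the special fiber of $\cX$.
Let $C$ be the reduced union, over the permutations $\tau$ of $\{1,\dots,s\}$, of the graphs
\[
\{(u_1,\dots,u_s,F(u_{\tau(1)}),\dots,F(u_{\tau(s)}))\}
\]
in the special fiber of $\cX^{2s}$.
It is mapped into itself by $f$.

For $g\in G_K$, the elements $g\sigma$ and $\sigma g$ agree modulo $H$.
Hence the points $g\sigma x_i$ are a permutation of the points $\sigma gx_i$, and $gz$ reduces into $C$.
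Moreover, $gz$ is defined over an extension of $K_x$ of degree at most $D^{2D}$.
On that field every positive value of $w$ is at least $\delta=(BD^{2D})^{-1}$.
Therefore $\mu(z;C,\delta)=1$.

Apply Proposition \ref{Per} to $X^{2s}$, $C$, $\delta$ and $\eta=1$; none of these depends on $x$.
Assume that $\hh(z)=2s\hh(x)<\varepsilon$.
Then $f^k(z)$ lies on a periodic subvariety $W$ whose reduction is contained in $C$.
Consider
\[
\mathcal{M}=\bigotimes_{i=1}^{s}\Bigl(\mathrm{pr}_{s+i}^*\cL^{\otimes2}\otimes\mathrm{pr}_i^*\cL^{\otimes(1-2q)}\Bigr).
\]
Since $F^*\cL\simeq\cL^{\otimes q}$, the restriction of $\mathcal{M}$ to each of the above graphs is the ample bundle $\bigotimes_{i\le s}\mathrm{pr}_i^*\cL$.
So $\mathcal{M}$ is ample on the reduction of $W$.
By the openness of ampleness it is ample on $W$, and its Weil height is bounded below on $W(\Kb)$.
Let $N$ be a period of $W$.
We evaluate this height at $f^{k+jN}(z)$, divide by $d^{k+jN}$ and let $j\to\infty$.
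As all coordinates of $z$ are conjugate to $x$, we get
\[
2s\,\hh(x)-(2q-1)s\,\hh(x)\ge0 .
\]
This is impossible, because $q\ge2$ and $\hh(x)>0$.
Hence $\hh(x)\ge\varepsilon/2s$.

The last assertion of the theorem holds because a tame abelian ramification index at $v$ divides $q-1$. \qed

\section{Proof of Theorem \ref{Main}}

We first show that a highly ramified point has many conjugates which are close to it at a positive proportion of the places above $v$.

\begin{lemma}
\label{Ram}
Let $v$ be a good place of a dynamical system $(X,f,L)$, and let $b,D\ge1$ be integers.
There exist $\delta,\eta\in(0,1]$ with the following property.
Let $m_0\ge1$ be an integer and let $x\in X_D$ satisfy $e_v(x)>bq^{m_0}$.
Then there are $m\ge m_0$ and a conjugate $J$ of $I^m$ in $G_K$ such that the orbit $O=Jx$ satisfies:

\noindent
$(1)$ $b<\#O\le bqD$;

\noindent
$(2)$ the set of $g\in G_K$ for which all points of $gO$ are congruent mod $\delta$ has measure at least $\eta$.
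\end{lemma}

\begin{proof}
We take $\delta=1/(bq^2D)!$ and $\eta=2^{-bqD}$.
Let $\Gamma^i$ be the image of $I^i$ in $\mathrm{Gal}(K_x/K)$.
We have $\#\Gamma^0=e_v(x)$, and local class field theory gives $[\Gamma^i:\Gamma^{i+1}]\le q$ for all integers $i\ge0$ (\cite{Se}, Chapter XV).
Let $m$ be the largest integer with $\#\Gamma^m>b$.
Then $m\ge m_0$, $\#\Gamma^m\le bq$ and $\#\Gamma^{m-1}\le bq^2$.

We claim that $\gamma y$ and $y$ are congruent mod $\delta$ for every $\gamma\in I^m$ and every conjugate $y$ of $x$.
Let $E_0$ be the completion at $w$ of the fixed field of $\Gamma^{m-1}$ in $K_x$, and let $e_0$ be its ramification index over the completion $K_v$.
The Herbrand function $\psi_{E_0/K_v}$ has slope $e_0$ on $[m-1,m]$, and so $\psi_{E_0/K_v}(m)\ge e_0$.
By \cite{Se}, Chapter IV,
\[
I^m=I^m\cap G_{E_0}=G_{E_0}^{\psi_{E_0/K_v}(m)}\subset G_{E_0}^{e_0}.
\]
The point $y$ has degree at most $bq^2D$ over $E_0$.
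It is therefore defined over a normal extension $E/E_0$ of degree at most $1/\delta$.
Let $E_1/E_0$ be the maximal separable subextension.
An upper ramification group is contained in the lower ramification group of the same index.
Hence every integer $a$ of $E_1$ satisfies
\[
w(\gamma a-a)\ge\frac{e_0+1}{e_0[E_1:E_0]}\ge\frac1{[E_1:E_0]} .
\]
For an integer $a$ of $E$, we apply this to $a^{[E:E_1]}$ and obtain $w(\gamma a-a)\ge1/[E:E_0]\ge\delta$.
This proves the claim.

Let $\Omega$ be the union of the translates of $Hx$ by $\Gamma^m$, so that $\#\Omega\le bqD$.
For $g\in G_K$ put $O_g=g^{-1}I^mg\,x$.
The group $g^{-1}I^mg$ has image $\Gamma^m$ in $\mathrm{Gal}(K_x/K)$.
Hence $O_g\subset\Omega$ and $\#O_g\ge\#\Gamma^m>b$.
By the claim, all points of $gO_g=I^mgx$ are congruent mod $\delta$.
Finally, some subset $O$ of $\Omega$ equals $O_g$ for a set of $g$ of measure at least $\eta$.
\end{proof}

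We now turn to the cases (b) and (c).
In (b), we only use good places at which the model is an abelian scheme.
In (c), we only use places at which the $M_i$ are integral and $M_\ell\in GL_n(\cO_v)$, with model $\PP^n_{\cO_v}$.
This excludes finitely many places.

In (c) we have $d=p^\ell$, and we let $A=\FF_p[t]$ act on $\Kb^n$ by $t\mapsto f$.
Put $|a|=d^{\deg a}$ for $a\in A$, with $|0|=0$.
The corresponding properties of the Weil height give
\[
\hh(x+y)\le\hh(x)+\hh(y),\qquad \hh(ax)=|a|\,\hh(x).
\]
The preperiodic points are the $A$-torsion points, and ``torsion'' will have this meaning in (c).

\begin{lemma}
\label{Grp}
In case $(\mathrm{b})$ or $(\mathrm{c})$, let $T\subset X(\Kb)$ be a $G_K$-stable subgroup containing all torsion points which reduce to $0$ at $w$.
For integers $b,D\ge1$ there exists $c>0$ such that $\hh(x)\ge c$ for every non-torsion $x\in X_D$ having at most $b$ conjugates in $x+T$.
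\end{lemma}

\begin{proof}
By Theorem \ref{Main2} we may suppose that $e_v(x)>bq$.
Take $\delta$, $\eta$ and $O$ from Lemma \ref{Ram} with $m_0=1$, and let $y\in O$.
We claim that, if $\hh(x)$ is small enough, then
\[
\mu(y-x;\{0\},\delta/3)\ge\eta/2,
\]
where $\{0\}$ is the origin of the special fiber.
In (b) this is immediate from Lemma \ref{Ram} (2).

In (c), write $w(u)$ for the least valuation of a coordinate of $u\in\Kb^n$.
If $w(u)<0$, then $w(f(u))=d\,w(u)$.
We normalize the Weil height so that each place is weighted by its degree.
Keeping only the contribution of $v$ to the height of $f^j(x)$, we find
\[
\int_{G_K}\max\{0,-w(gx)\}\,dg\le\hh(x).
\]
So $w(gx)\ge-\delta/3$ outside a set of $g$ of measure at most $3\hh(x)/\delta$.
Suppose that $w(gx)\ge-\delta/3$ and that $gx$, $gy$ are congruent mod $\delta$.
They then have primitive homogeneous coordinates $(\alpha,\alpha\,gx)$ and $(\alpha',\alpha'gy)$ which agree modulo $\mathfrak{a}_\delta$, with $w(\alpha)=w(\alpha')\le\delta/3$.
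The identity
\[
\alpha'(gy-gx)=(\alpha'gy-\alpha\,gx)+(\alpha-\alpha')gx
\]
gives $w(gy-gx)\ge\delta/3$.
This proves the claim when $\hh(x)\le\delta\eta/6$.

In both cases $\hh(y-x)\le4\hh(x)$.
Apply Proposition \ref{Per} with $C=\{0\}$; the subvarieties $W$ are then periodic points.
So $y-x$ is torsion if $\hh(x)$ is small enough.
One of its conjugates reduces to $0$, and hence $y-x\in T$.
Thus $O\subset x+T$, which contradicts $\#O>b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (b)]
The group $X(\Kb)[p]$ is finite, so we can choose $v$ such that reduction is injective on it.
Reduction is also injective on the torsion of order prime to $p$.
Hence Lemma \ref{Grp} applies with $T=0$ and $b=1$.
\end{proof}

In case (c) there may be non-zero torsion in the kernel of reduction at every good place.
We remove it with the following operator.

\begin{lemma}
\label{Op}
In case $(\mathrm{c})$ there exist a non-zero $\beta\in A$, an element $\rho\in G_K$ and a polynomial $\chi(Y)=\sum_{i=0}^ra_iY^i\in A[Y]$ with the following properties, where $T$ denotes the $\beta$-power torsion of $\Kb^n$.

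\noindent
$(1)$ $T$ contains every torsion point which reduces to $0$ at $w$.

\noindent
$(2)$ $\chi(\rho')T=0$ for every conjugate $\rho'$ of $\rho$.

\noindent
$(3)$ $|a_0|>|a_1|+\dots+|a_r|$.
\end{lemma}

\begin{proof}
Let $\beta$ be the characteristic polynomial of $M_0$ acting $\FF_p$-linearly on $k_v^n$.
If $a$ is prime to $\beta$, then $a(M_0)\in GL_n(\cO_v)$, and so $w(au)=w(u)$ whenever $w(u)>0$.
Thus the kernel of reduction, which is an $A$-module, has no torsion prime to $\beta$.
This gives (1).

Choose a good place $v'$, and an extension $w'$ of it, such that reduction at $w'$ is injective on the finite set of $\beta$-torsion points.
It is then injective on $T$.
Let $q'=\#k_{v'}$, let $\rho$ be a Frobenius element at $w'$, and let $\bar f$ be the reduction of $f$ at $v'$.

Let $\Lambda$ be the group of additive polynomials in $n$ variables over $k_{v'}$, with $t$ acting by $\lambda\mapsto\lambda\circ\bar f$.
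The leading matrix of $\bar f$ is invertible.
Hence every $\lambda\in\Lambda$ is uniquely a finite sum $\sum_j\lambda_j\circ\bar f^{\,j}$ with $\lambda_j\in\Lambda$ and $\deg\lambda_j<d$.
So an $\FF_p$-basis of the elements of degree less than $d$ is a finite $A$-basis of $\Lambda$.
The associated supremum norm satisfies $\|\lambda\|\le\deg\lambda\le d\|\lambda\|$ for $\lambda\ne0$.

The map $\Phi\colon\lambda(z)\mapsto\lambda(z^{(q')})$ is $A$-linear and multiplies degrees by $q'$.
Therefore
\[
d^{-1}q'^{\,j}\|\lambda\|\le\|\Phi^j\lambda\|\le d\,q'^{\,j}\|\lambda\|\qquad(j\ge0).
\]
By homogeneity and continuity, these inequalities hold on $\Lambda\otimes_A\FF_p(\!(1/t)\!)$.
So all eigenvalues of $\Phi$ have absolute value $q'$.
Let $\chi$ be the characteristic polynomial of $\Phi$.
Then $|a_0|=q'^{\,r}$ and $|a_i|\le q'^{\,r-i}$, which gives (3).

By the Cayley--Hamilton theorem, $\sum_ia_i(\bar f)(z^{(q'^i)})=0$ identically.
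So $\chi(\rho)u$ reduces to $0$ at $w'$ for every $u\in T$, and hence $\chi(\rho)T=0$.
As $T$ is $G_K$-stable, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (c)]
Let $x\in X_D$ be non-torsion.
Let $z\in X^s(\Kb)$ be a point whose coordinates list the orbit $Hx$; we may regard $s\le D$ as fixed.
The system $X^s$ is again of type (c).
The symmetric group $\mathfrak{S}_s$ acts on $X^s(\Kb)$, preserves $\hh$, and commutes with $A$ and $G_K$.
Each element of $H$ moves each conjugate of $z$ by an element of $\mathfrak{S}_s$.

With the notation of Lemma \ref{Op}, for $\tau=(\tau_1,\dots,\tau_r)\in\mathfrak{S}_s^r$ put
\[
\Theta_\tau=a_0+\sum_{i=1}^ra_i\tau_i\rho^i .
\]
By Lemma \ref{Op} (3), and since the $|a_i|$ are integers,
\begin{equation}
\label{eqTheta}
\hh(u)\le\hh(\Theta_\tau u)\le2|a_0|\,\hh(u)\qquad(u\in X^s(\Kb)).
\end{equation}
Put $y=\chi(\rho)z$.
By (\ref{eqTheta}), $y$ is non-torsion and $\hh(y)\le2s|a_0|\hh(x)$.
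Its degree over $\Kab$ is at most $D^{s(r+1)}$.
By Lemma \ref{Grp} for $X^s$, it is enough to show that $y$ has at most $(s!)^{2r}$ conjugates in $y+T^s$.

Every conjugate $\rho'$ of $\rho$ satisfies $\rho'^{\,i}\in\rho^iH$.
Hence, for every conjugate $z'$ of $z$,
\begin{equation}
\label{eqConj}
\chi(\rho')z'=\Theta_\tau z'\quad\text{for some }\tau\in\mathfrak{S}_s^r.
\end{equation}
In particular, for each $\gamma\in G_K$ we can choose $\tau(\gamma)$ with
\[
\gamma y=\chi(\gamma\rho\gamma^{-1})\gamma z=\Theta_{\tau(\gamma)}\gamma z .
\]
Divide the elements $\gamma$ with $\gamma y\in y+T^s$ into at most $(s!)^r$ classes according to $\tau(\gamma)$.
Fix one class and an element $\gamma_0$ in it.
For $\gamma$ in this class, $\Theta_{\tau(\gamma)}(\gamma z-\gamma_0z)=\gamma y-\gamma_0y$ is torsion.
By (\ref{eqTheta}), $u=\gamma z-\gamma_0z$ is torsion too.
Now write
\[
\gamma y=\chi(\gamma\rho\gamma^{-1})\gamma_0z+\chi(\gamma\rho\gamma^{-1})u .
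\]
By (\ref{eqConj}), the first term takes at most $(s!)^r$ values.
By Lemma \ref{Op} (2), the second term is a torsion point of order prime to $\beta$.
If $\gamma$ and $\gamma'$ give the same first term, then $\gamma y-\gamma'y$ has order prime to $\beta$ and lies in $T^s$, so it is zero.
Thus each class gives at most $(s!)^r$ conjugates of $y$, as required.
\end{proof}

The next proposition reduces (a) to the cases already proved.

\begin{proposition}
\label{Line}
Let $f\in K(z)$ have degree $d\ge2$, and assume that $(\PP^1)_D$ contains a small sequence $(x_j)$ of non-preperiodic points.
Then there exist, over $\Kb$, a smooth projective curve $Y$ and non-constant morphisms $\pi\colon Y\to\PP^1$ and $\psi\colon Y\to Y$ with $\pi\circ\psi=f^N\circ\pi$ for some $N\ge1$, such that one of the following holds:
$Y$ is an elliptic curve and $\psi$ is an isogeny, or $Y=\PP^1$ and $\psi$ is an additive polynomial.
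\end{proposition}

\begin{proof}
If $f$ is purely inseparable, it has $d+1\ge3$ distinct fixed points.
Moving three of them to $0,1,\infty$ conjugates $f$ to the additive polynomial $z^d$.
So we may suppose that $f(z)=\varphi(z^{p^e})$ with $\varphi=(\varphi_0:\varphi_1)$ separable of degree at least $2$.
Put
\[
R_\varphi(U,V)=\frac{\varphi_0(U)\varphi_1(V)-\varphi_1(U)\varphi_0(V)}{U_0V_1-U_1V_0},
\qquad R(U,V)=R_\varphi(U^{(p^e)},V^{(p^e)}).
\]
If $y\ne y'$ and $f(y)=f(y')$, then $R(y,y')=0$.
Since $\varphi$ is separable, $R(U,U)\neq0$.
We choose a good place $v$, with model $\PP^1_{\cO_v}$, such that $R$ is integral at $v$ and $R(U,U)$ is non-zero modulo $v$.
Let $C_R\subset\PP^1_{k_v}$ be the finite subscheme defined by $R(U,U)$.

\medskip
\noindent
\emph{Step 1: a periodic curve with an action of a $p$-group.}
By Theorem \ref{Main2}, $e_v(x_j)\to\infty$.
Lemma \ref{Ram} with $b=d$ gives $\delta,\eta$ and, for large $j$, conjugates $J_j$ of $I^{m_j}$ with $m_j\to\infty$.
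Passing to a subsequence, we may suppose that the orbits $J_jx_j$ all have the same cardinality $s>d$.
Let $z_j\in(\PP^1)^s(\Kb)$ list the orbit $J_jx_j$.
We may also suppose that $J_j$ acts on $z_j$ through a transitive subgroup $P\subset\mathfrak{S}_s$ independent of $j$.
It is a $p$-group, because $m_j\ge1$.

Let $\Delta$ be the small diagonal of $(\PP^1_{k_v})^s$.
We have $\mu(z_j;\Delta,\delta)\ge\eta$.
By Proposition \ref{Per}, after passing to a further subsequence, the points $f^k(z_j)$ lie on one irreducible periodic subvariety $W$ of dimension at most $1$.
Their coordinates have positive heights tending to $0$.
So $W$ is a curve on which no coordinate is constant.
Conjugating $W$, $z_j$ and $J_j$ by a single element of $G_K$, we may suppose that the reduction of $W$ contains $\Delta$.

Since $\bigcap_mI^m=1$, the group $J_j$ fixes a field of definition of $W$ for large $j$.
Then $W$ contains the whole $P$-orbit of $f^k(z_j)$, and it follows that $W$ is $P$-stable.
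Let $N$ be a period of $W$.
Put $W_i=f^i(W)$, and let $Y_i$ be its normalization.
The map $f$ induces $P$-equivariant morphisms $\psi_i\colon Y_i\to Y_{i+1}$.
Put $Y=Y_0$ and $\psi=\psi_{N-1}\circ\dots\circ\psi_0$, and let $\pi\colon Y\to\PP^1$ be the first coordinate.
Then $\pi\circ\psi=f^N\circ\pi$.

\medskip
\noindent
\emph{Step 2: the image of $P$ in $\mathrm{Aut}(Y_i)$ has order greater than $d$.}
We show by induction on $i$ that $f^i(z_j)$ has pairwise distinct coordinates for large $j$.
This holds for $i=0$.
Suppose that two distinct coordinates $y_j,y_j'$ of $f^i(z_j)$ have the same image under $f$ for infinitely many $j$.
For these $j$ we have $R(gy_j,gy_j')=0$ for all $g$.
Moreover, $gy_j$ and $gy_j'$ are congruent mod $\delta$ for a set of $g$ of measure at least $\eta$.
Hence $\mu(y_j;C_R,\delta)\ge\eta$, contrary to Lemma \ref{lemEq} (1) for $\PP^1$.

Thus the $s$ coordinate functions on each $Y_i$ are distinct.
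As $P$ permutes them transitively, its image has order at least $s>d$.

\medskip
\noindent
\emph{Step 3: the reduction of $W_i$ is $\Delta$.}
It is enough to treat $W$.
Let $K'/K$ be a finite extension over which $W$ is defined, and put $\cO'=\cO_w\cap K'$.
Let $\mathcal{Y}$ be the normalization of the closure of $W$ in $(\PP^1_{\cO'})^s$.
Then $f^N$ induces a finite endomorphism of $\mathcal{Y}$ of degree $d^N$, which permutes the components of the special fiber.
Some iterate $\xi$ of it fixes each component $V$.
The special fiber is its own pull-back by $\xi$, and so $\xi^*V=V$.
For the intersection numbers on the normal surface $\mathcal{Y}$ (\cite{Mu}), we obtain
\[
V^2=(\xi^*V)^2=(\deg\xi)\,V^2 .
\]
Hence $V^2=0$.
The special fiber is connected, so by Zariski's lemma $V$ is its only component.
The reduction of $W$ contains $\Delta$, and therefore equals $\Delta$.

\medskip
\noindent
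\emph{Step 4: the separable degree of $\psi_i$ is at most $d$.}
Let $u\in W_{i+1}(\Kb)$ be one of the infinitely many points whose first coordinate reduces outside $f(C_R)$.
Let $y,y'\in W_i(\Kb)$ be preimages of $u$ with the same first coordinate.
By Step 3, all coordinates of $y$ and $y'$ reduce to a single point, which lies outside $C_R$.
So $R$ does not vanish on any pair of corresponding coordinates of $y$ and $y'$, and this forces $y=y'$.
A preimage of $u$ is thus determined by its first coordinate, which has at most $d$ possible values.

\medskip
\noindent
\emph{Step 5: the group law.}
The separable degree of $\psi$ equals that of $f^N$, so it is at least $2$.
By the Hurwitz formula, $Y$ has genus at most $1$.
If the genus is $1$, we take a fixed point of $\psi$ as the origin and are done.

Otherwise every $Y_i$ is rational.
A finite $p$-subgroup of $PGL_2(\Kb)$ is conjugate to a group of translations.
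So we can choose coordinates in which $P$ acts on each $Y_i$ by translations, taking the same coordinate on $Y_N=Y_0$.
By Step 2, every $P$-orbit other than $\{\infty\}$ has more than $d$ elements.
The set $\psi_i^{-1}(\infty)$ is $P$-stable, and it has at most $d$ elements by Step 4.
Hence $\psi_i$ is a polynomial, of degree at most $d$ in $z^{p^\nu}$ for some $\nu\ge0$.
By equivariance,
\[
\psi_i(z+a)-\psi_i(z)-\psi_i(a)+\psi_i(0)
\]
is the zero polynomial in $z$ for more than $d$ values of $a$.
It has degree at most $d$ in $a^{p^\nu}$, so it vanishes identically.
Thus each $\psi_i$, and hence $\psi$, is an additive polynomial plus a constant.
Moving a finite fixed point of $\psi$ to $0$ makes $\psi$ additive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (a)]
If the assertion fails, there is a small sequence $(x_j)$ of non-preperiodic points in $(\PP^1)_D$.
Take $Y,\pi,\psi$ as in Proposition \ref{Line}, defined over a finite extension $K'$ of $K$.
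Let $\hh_Y$ be a N\'eron--Tate height if $Y$ is elliptic, and the canonical height of $\psi$ otherwise.
In both cases $\hh_Y\circ\psi=d^N\hh_Y$.
The ratio $h(\pi(u))/\hh_Y(u)$ tends to a constant $\kappa>0$ as $\hh_Y(u)\to\infty$, by the quasi-equivalence of heights on a curve.
Applying this along orbits of $\psi$, we get $\hh\circ\pi=\kappa\,\hh_Y$.

Choose $u_j\in\pi^{-1}(x_j)$.
Since $\Kab\subset K'^{\,\mathrm{ab}}$, the degree of $u_j$ over $K'^{\,\mathrm{ab}}$ is at most $D\deg\pi$.
The heights $\hh_Y(u_j)$ are positive and tend to $0$.
This contradicts (b) or (c) over $K'$.
\end{proof}

\begin{remark}
(1) The conclusion of Theorem \ref{Main}, taken for all $D$ and all finite extensions of $K$, is stable under products of systems with the same $d$.
It also passes from a system $(Y,\psi,\pi^*L)$ to $(X,f,L)$ along any finite surjective equivariant morphism $\pi$.
So it holds for split endomorphisms of $(\PP^1)^n$ and for symmetric powers of rational maps.

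\noindent
(2) In each case of Theorem \ref{Main}, a non-preperiodic point has only finitely many iterated preimages of degree at most $D$ over $\Kab$.
Indeed, a $j$-th preimage has $d^{-j}$ times its height.
\end{remark}

\section{Failure of the bound: Examples}

We show that the hypotheses on the fields in Theorem \ref{Main} cannot be dropped.
Below, $\theta$ is an indeterminate.

\begin{example}
The constant must depend on $D$.
In case (a), let $\alpha\in\PP^1(K)$ be non-preperiodic.
A point of $f^{-j}(\alpha)$ has degree at most $d^j$ and height $d^{-j}\hh(\alpha)$.
So the best constant is $O(1/D)$.
\end{example}

\begin{example}
The field $\Kab$ cannot be replaced by the maximal metabelian extension.
Let $K=\FF_p(\theta)$, and let $f(z)=\theta z+z^p$ be the Carlitz polynomial.
The zeros of the iterates of $f$ generate an abelian extension $K_1$ of $K$.
Since $f$ is additive and separable, the iterated preimages of a non-torsion $\alpha\in K$ generate an abelian extension of $K_1$.
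Their heights are positive and tend to $0$.
\end{example}

\begin{example}
The degree over $\Kab$ cannot be replaced by the separable degree, and the constant field cannot be replaced by $\overline{\FF}_p$.
Take $f(z)=z^2$, so that $\hh$ is the Weil height.
The points $\theta^{1/p^j}$ have separable degree $1$ over $\FF_p(\theta)$.
The points $\theta^{1/j}$ with $p\nmid j$ generate cyclic extensions of $\overline{\FF}_p(\theta)$.
In both sequences the heights are positive and tend to $0$.
\end{example}

What remains open is the restriction on the dynamical system.

\begin{question}
\label{Que}
Does the conclusion of Theorem \ref{Main} hold for every dynamical system over $K$?
\end{question}

By Theorem \ref{Main2}, along any sequence contradicting it, $e_v(x_j)$ would tend to infinity at every good place $v$.

\end{document}
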